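\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Lk}{\mathrm{Lk}}
\newcommand{\St}{\mathrm{St}}

\begin{document}

\title{Exhausting Curve Complexes by Finite Edge-Rigid Sets on Nonorientable Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\C(N)$ be the curve complex of the compact connected nonorientable surface $N$ with genus $g$ and $n$ holes. For $g+n\geq 5$ we exhaust $\C(N)$ by finite sets on which every edge-preserving map, into any curve complex of no larger dimension, is induced by a homeomorphism. No injectivity is assumed. The bound is sharp: for $g+n=4$ the complex can be folded into itself. We also give the complete lists of nonorientable surfaces that have exhaustions by finite rigid sets and by finite superrigid sets.
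\end{abstract}

{\small Key words: Curve complex, nonorientable surface, edge-preserving map, finite rigidity}

\section{Introduction}

Throughout, $N=N_{g,n}$ is the compact connected nonorientable surface with genus $g$ and $n$ holes (boundary components). For a compact connected surface $F$ we write $Mod_F$ for its group of homeomorphisms modulo isotopy; these may permute holes and reverse orientation. The vertices of the \emph{curve complex} $\C(F)$ are the isotopy classes of simple closed curves that bound neither a disk nor a M\"obius band and are not parallel to a hole. Two vertices are \emph{adjacent} if they are distinct and have disjoint representatives, and the simplices are the sets of pairwise adjacent vertices. We identify a set of vertices with the subcomplex that it spans.

A simplicial map $\lambda$ from a set $\Z\subset\C(N)$ to a curve complex is called
\begin{itemize}
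\item \emph{superinjective} if $i(x,y)=0\Leftrightarrow i(\lambda(x),\lambda(y))=0$ for all $x,y\in\Z$, where $i(x,x)=1$ for a 1-sided curve $x$;
\item \emph{locally injective} if it is injective on the star of each vertex;
\item \emph{edge-preserving} if it sends adjacent vertices to adjacent vertices.
\end{itemize}
The set $\Z$ is \emph{superrigid}, \emph{rigid} or \emph{edge-rigid}, respectively, if every map $\Z\to\C(N)$ of the given kind is induced by a homeomorphism. Edge-rigid sets are rigid. An \emph{exhaustion} is an increasing sequence of sets with union $\C(N)$. Our main result is the following.

\begin{theorem}\label{main}
If $g+n\geq5$, then $\C(N)$ has an exhaustion by finite sets $\Z_1\subset\Z_2\subset\cdots$ with the following property. Let $F$ be a compact connected surface, orientable or not, with $\dim\C(F)\leq\dim\C(N)$. Then every edge-preserving map $\Z_i\to\C(F)$ is induced by a homeomorphism $N\to F$, which is unique up to isotopy.
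\end{theorem}

By uniqueness, the homeomorphisms obtained by restricting a map on $\C(N)$ to the different $\Z_i$ agree. This gives:

\begin{corollary}\label{cor}
For $N$ and $F$ as in Theorem \ref{main}, every edge-preserving map $\C(N)\to\C(F)$ is induced by a homeomorphism.
\end{corollary}

The bound on the dimension cannot be relaxed. Puncturing a hyperbolic $N$ at a point that lies on no simple closed geodesic embeds $\C(N)$ in $\C(N_{g,n+1})$, whose dimension is larger by one. The next theorem shows that the bound on $g+n$ is also optimal.

\begin{theorem}\label{class}
The complex $\C(N)$ has an exhaustion by finite
\begin{enumerate}
\item[(i)] edge-rigid sets if and only if $g+n\geq5$ or $(g,n)\in\{(1,0),(1,1)\}$;
\item[(ii)] rigid sets if and only if $(g,n)\notin\{(1,2),(2,0),(2,1)\}$;
\item[(iii)] superrigid sets if and only if $(g,n)\neq(1,2)$.
\end{enumerate}
When $g+n\geq4$, the sets can be taken with trivial pointwise stabilizer. In each case excluded by (i) there is a noninjective edge-preserving map $\C(N)\to\C(N)$.
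\end{theorem}

On orientable surfaces, the subject began with the description of the automorphisms of the curve complex by Ivanov \cite{Iv}, Korkmaz \cite{K} and Luo \cite{L}. Shackleton \cite{Sh} treated locally injective maps, allowing any target of no larger complexity. Edge-preserving maps of the whole complex were treated by Hern\'andez Hern\'andez \cite{H1,H2} and Irmak \cite{Ir4,Ir5}. Aramayona and Leininger introduced finite rigid sets in \cite{AL1} and constructed exhaustions by them in \cite{AL2}.

On nonorientable surfaces with $g+n\geq5$, Atalan and Korkmaz \cite{AK} determined the automorphisms, and Irmak \cite{Ir1} the injective simplicial maps. Ilbira and Korkmaz \cite{IK} found finite rigid sets for $g+n\neq4$, and asked about $g+n=4$. Irmak constructed exhaustions by finite superrigid sets for $g+n\neq4$, $(g,n)\neq(1,2)$ in \cite{Ir2}, and by finite rigid sets for $g+n\geq5$ and for $(3,0)$ in \cite{Ir3}. Szepietowski \cite{Sz} added the case $(1,3)$. Recently Hern\'andez Hern\'andez and Hidber \cite{HH} showed, for closed $N$ with $g\geq6$, that an edge-preserving map $\C(N)\to\C(N)$ is induced by a homeomorphism provided that it is locally injective on a certain finite set. Corollary \ref{cor} removes that proviso and covers all $g+n\geq 5$.

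Our main contributions are Theorem \ref{main} and Theorem \ref{class}(i). Parts (ii) and (iii) go beyond \cite{Ir2,Ir3,Sz} in the cases $(2,2)$, $(3,1)$ and $(4,0)$. However, \cite{HH} also mentions work of Stukow and Szepietowski on automorphisms of $\C(N)$, which we have not been able to consult. It may cover these three cases, so we claim no priority for (ii) and (iii).

Several of our tools come from earlier papers. The induction on genus by cutting along a 1-sided curve follows \cite{IK}. The way rigid sets are enlarged comes from \cite{AL2,IP,Ir2}, and the use of pentagons goes back to \cite{K,L}. We rely on the description of $\C(N_{1,3})$ in \cite{Sch,Sz}. The new ingredients are two parity arguments in $N_{1,3}$ (Lemmas \ref{block} and \ref{target}) and the folding map of Theorem \ref{fold}.

\section{Some small genus cases}\label{small}

Here we prove Theorem \ref{class} for $g+n\leq3$. In this range, part (iii) is in \cite{Ir2} and part (ii) is in \cite{Ir3}, so only edge-preserving maps need attention. Note that a noninjective edge-preserving map $\C(N)\to\C(N)$ rules out an exhaustion by edge-rigid sets. Indeed, no set containing two vertices with the same image is edge-rigid.

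The complexes are described in \cite{Sch}. For $(g,n)=(1,0)$ or $(1,1)$ there is a single vertex, so $\C(N)$ is edge-rigid. For $(1,2)$ there are just two vertices, which are 1-sided and meet once. For $(2,0)$ the complex is an edge and an isolated vertex. For $(2,1)$ it consists of an isolated 2-sided vertex $c$ and a line with consecutive vertices $t_c^k(a)$, $k\in\mathbb Z$. Here $t_c$ is a Dehn twist and $a$ is a 1-sided curve meeting $c$ once. In these last three cases we may send an isolated vertex to another vertex and fix all the rest.

Let $(g,n)=(3,0)$. Take disjoint 1-sided curves $a_1,a_2,a_3$, with classes $\mu_1,\mu_2,\mu_3\in H_1(N;\mathbb Z/2)$. Every vertex is nonseparating, so its class is nonzero. Send a vertex to
\[
\begin{array}{ll}
a_1&\text{if its class is }\mu_1,\ \mu_1+\mu_2\text{ or }\mu_1+\mu_3,\\
a_2&\text{if its class is }\mu_2\text{ or }\mu_2+\mu_3,\\
a_3&\text{if its class is }\mu_3\text{ or }\mu_1+\mu_2+\mu_3.
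\end{array}
\]
If two vertices have the same image and one of them is 1-sided, their intersection number is odd. Two 2-sided vertices are never adjacent, since the complement of each is a copy of $N_{1,2}$. So this noninjective map is edge-preserving.

\section{Exhaustion by finite edge-rigid sets for spheres with holes}

We first fix notation. We do not distinguish curves or homeomorphisms from their isotopy classes. For a simplex $\sigma$ of $\C(F)$, let $F_\sigma$ be the complement of an open regular neighborhood of its curves. The link $\Lk(\sigma)$ is the join of the curve complexes of the components of $F_\sigma$.

If $a$ is 1-sided, $\partial_a$ denotes the new hole of $F_a$. A homeomorphism $F_a\to F_{a'}$ that takes $\partial_a$ to $\partial_{a'}$ extends over the M\"obius bands. The extension takes $a$ to $a'$, and isotopic homeomorphisms have isotopic extensions.

Two curves in a four-holed sphere are \emph{Farey neighbors} if their intersection number is $2$. With this relation the curves form the Farey graph, so two Farey neighbors have exactly two common Farey neighbors.

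\begin{lemma}\label{enlarge}
Let $\Y,\Y'\subset\C(F)$ be edge-rigid.
\begin{enumerate}
\item[(i)] If $\Y\cap\Y'$ has trivial pointwise stabilizer, then $\Y\cup\Y'$ is edge-rigid.
\item[(ii)] If $v$ is the only vertex adjacent to all elements of some $B\subset\Y$, then $\Y\cup\{v\}$ is edge-rigid.
\end{enumerate}
The same statements hold for rigid sets.
\end{lemma}

\begin{proof}
In (i), the homeomorphisms inducing a given map on $\Y$ and on $\Y'$ agree on $\Y\cap\Y'$, so they are isotopic. In (ii), suppose that $h$ induces $\lambda$ on $\Y$. Then $h^{-1}\lambda(v)$ is adjacent to all elements of $B$, so it equals $v$.
\end{proof}

\begin{lemma}\label{ER}
Let $R$ be a connected orientable surface, either of genus zero with at least four holes or of positive genus with at least two holes. There is a finite set $E_R\subset\C(R)$ such that any element of $Mod_R$ that fixes $E_R$ pointwise and preserves some hole is trivial.
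\end{lemma}

\begin{proof}
A finite filling set has finite pointwise stabilizer. After adding finitely many curves, this stabilizer is the kernel of the action of $Mod_R$ on $\C(R)$. The kernel is trivial unless $R$ is a four-holed sphere or a two-holed torus. In those cases its nontrivial elements are hyperelliptic involutions that preserve no hole; see \cite{L} and \cite[Section 3.4]{FM}.
\end{proof}

Let $S$ be a round sphere with $m\geq4$ holes centered on the equator, labeled cyclically by $\mathbb Z/m$. Let $r$ be the reflection in the equator, and let $e_i$ be the arc of the equator between holes $i$ and $i+1$. For distinct nonconsecutive $i,j$, let $b_{i,j}$ be the $r$-invariant curve that crosses the equator only twice, on $e_i$ and on $e_j$. Let $\X$ be the set of all $b_{i,j}$.

\begin{theorem}[Aramayona--Leininger {\cite[Theorem 3.1]{AL1}}]\label{AL}
If $m\geq5$, then $\X$ is rigid in $\C(S)$, and its pointwise stabilizer is $\{1,r\}$.
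\end{theorem}

View $b_{i,j}$ as a diagonal of a convex polygon with vertex set $\mathbb Z/m$. The sides of the polygon correspond to the holes, and two curves of $\X$ are adjacent exactly when the diagonals do not cross. If $P\subset\mathbb Z/m$ has at least four elements, the sides of the polygon spanned by $P$ bound an $r$-invariant sphere $S_P\subset S$ with $|P|$ holes. Triangulating outside this polygon gives a simplex $\rho_P\subset\X$ with $\Lk(\rho_P)=\C(S_P)$. If $|P|=5$, the diagonals of $P$ form a 5-cycle in this link.

\begin{lemma}\label{Xedge}
If $m\geq5$, then $\X$ is edge-rigid.
\end{lemma}

\begin{proof}
By Theorem \ref{AL} it suffices to show that an edge-preserving map $\lambda:\X\to\C(S)$ is injective. Adjacent vertices have distinct images. Two crossing diagonals are diagonals of some $P$ with $|P|=5$. The 5-cycle of $P$ is sent to a closed walk of length five in $\Lk(\lambda(\rho_P))$. This link has no triangles, because $|\rho_P|=m-5$ and simplices have at most $m-3$ vertices. In a graph without loops or triangles, a closed walk of length five has five distinct vertices.
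\end{proof}

If $|Q|=4$, the two diagonals of $Q$ are Farey neighbors in $S_Q$. Their common Farey neighbors $Q^+$ and $Q^-$ are exchanged by $r$. Let $\X'$ consist of $\X$ and all the curves $Q^\pm$. Some of these curves are used for a similar purpose in \cite{AL2,Ir2,HH}.

\begin{lemma}\label{Xprime}
If $m\geq5$, then $\X'$ is edge-rigid.
\end{lemma}

\begin{proof}
Let $\lambda:\X'\to\C(S)$ be edge-preserving. By Lemma \ref{Xedge} we may assume that it fixes $\X$ pointwise. We show that it is induced by $1$ or $r$.

Suppose first that $m=5$. Each curve surrounds an arc joining two holes. Let $\alpha_i\in\X$ be the curve surrounding $e_i$. The ten curves $Q^\pm$ are the curves $u_i^+$ and $u_i^-$ surrounding the arcs from hole $i-1$ to hole $i+1$ in the northern and southern hemispheres. For $\epsilon=\pm$, the arcs of
\[
u_i^\epsilon,\quad \alpha_i,\quad u_{i+1}^{-\epsilon},\quad \alpha_{i+2},\quad \alpha_{i+3}
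\]
are disjoint and join the five holes cyclically. So these curves form a homeomorphic image of $\X$, and by Lemma \ref{Xedge} the map $\lambda$ preserves their intersection numbers.

As this holds for all $i$ and $\epsilon$, the curve $\lambda(u_i^\epsilon)$ meets each of $\alpha_{i-1},\alpha_i$ twice. It is also adjacent to $\alpha_{i+2}$, so it is $u_i^+$ or $u_i^-$. Now $u_i^\epsilon$ is adjacent to $u_{i+1}^{-\epsilon}$ and not to $u_{i+1}^{\epsilon}$. Hence $\lambda$ fixes $u_i^\epsilon$ if and only if it fixes $u_{i+1}^{-\epsilon}$. Since $5$ is odd, $\lambda$ fixes all ten curves or none of them, as required.

Now let $m$ be arbitrary and $|P|=5$. Since $\lambda$ fixes $\rho_P$, it sends curves in $S_P$ to curves in $S_P$. By the case $m=5$, it agrees with one of $1,r$ on all $Q^\pm$ with $Q\subset P$. Two sets $P$ with four common elements give the same choice. So all of them do.
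\end{proof}

\begin{theorem}\label{sphere}
If $m\geq5$, then $\C(S)$ has an exhaustion by finite edge-rigid sets with trivial pointwise stabilizer.
\end{theorem}

\begin{proof}
Let $G$ be the set of half twists about the curves $b_{i-1,i+1}$ and their inverses. It generates the orientation-preserving subgroup of $Mod_S$. If $f\in G$ is a half twist about $b_{i-1,i+1}$, it sends $b_{i,j}$ to one of $Q^\pm$, where $Q=\{i-1,i,i+1,j\}$. It fixes the other curves of $\X$. Thus $f^{\pm1}(\X)\subset\X'$, and $\X'\cap f(\X')$ contains $\X\cup f(\X)$. The latter set has trivial pointwise stabilizer, since $r$ moves every $Q^\pm$.

By Lemmas \ref{enlarge} and \ref{Xprime}, the union of the sets $w(\X')$, over all words $w$ in $G$ of length at most $k$, is edge-rigid for every $k$. These unions exhaust $\C(S)$, because $\X$ contains curves of all topological types.
\end{proof}

\section{Exhaustion of $\C(N)$ when $g+n\geq4$}

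In this section $m=g+n\geq4$. Call a map \emph{admissible} if it is edge-preserving when $m\geq5$, and locally injective when $m=4$. Accordingly, call a set \emph{good} if it is edge-rigid when $m\geq5$, and rigid when $m=4$.

\begin{theorem}\label{good}
Every finite subset of $\C(N)$ lies in a finite good set with trivial pointwise stabilizer.
\end{theorem}

For $(g,n)=(1,3)$ this is Szepietowski's theorem \cite[Theorem 1.1]{Sz}. We prove the other cases by induction on $g$, with $m$ fixed. We begin with three lemmas that do not use the induction hypothesis. A \emph{top} simplex is one of the largest dimension.

\begin{lemma}\label{top}
Let $F=N_{g',n'}$ with $g'+n'\geq3$, and let $\sigma$ be a top simplex of $\C(F)$. Then $\sigma$ has $2g'+n'-3$ vertices. Exactly $g'$ of them are 1-sided, and these cut $F$ into a sphere with holes. If $u\neq u'$ are in $\sigma$ and $u$ is 1-sided, then the graph $\Lk(\sigma\setminus\{u,u'\})$ is bipartite.
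\end{lemma}

\begin{proof}
Let $\widehat F$ be $F$ with its holes capped. Disjoint 1-sided curves give orthonormal classes in $H_1(\widehat F;\mathbb Z/2)$, so there are at most $g'$ of them. The complement of $g'$ of them is a sphere with holes, by Euler characteristic. A pants decomposition with $k$ 1-sided and $l$ 2-sided curves satisfies $3(g'+n'-2)=n'+k+2l$. So $k+l$ is largest exactly when $k=g'$. This gives the first assertions, which are also in \cite{AK,IK}.

Every edge of the link completes $\sigma\setminus\{u,u'\}$ to a top simplex. If $u'$ is 2-sided, every edge therefore joins a 1-sided curve to a 2-sided curve. If $u'$ is 1-sided, the ends of every edge give an orthonormal basis of the span of $[u]$ and $[u']$. The only such basis is $\{[u],[u']\}$. In both cases the link is bipartite.
\end{proof}

Let $\OO$ be the set of 1-sided curves that lie in top simplices of $\C(N)$. If $g=1$, it contains all 1-sided curves, and $N_a$ is an $m$-holed sphere for $a\in\OO$. If $g\geq2$, it consists of the 1-sided curves $a$ with $N_a$ nonorientable, and then $N_a\cong N_{g-1,n+1}$.

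\begin{lemma}\label{type}
For each $a\in\OO$ there is a finite set $W_a\subset\Lk(a)$ such that every admissible map $\lambda:\{a\}\cup W_a\to\C(N)$ sends $a$ into $\OO$.
\end{lemma}

\begin{proof}
Let $\omega$ be a simplex of $g$ 1-sided curves containing $a$. We identify $N_\omega$ with $S$.

If $m\geq5$, put $W_a=(\omega\setminus\{a\})\cup\X$. Let $T\subset\X$ be a triangulation of the polygon, and let $\sigma=\omega\cup T$. For each $b\in T$ there is $b'\in T$ such that deleting $b$ and $b'$ leaves a pentagon. Then $\Lk(\sigma\setminus\{b,b'\})$ contains a 5-cycle in $\X$. So the link of $\lambda(\sigma\setminus\{b,b'\})$ is not bipartite, and $\lambda(b)$ is 2-sided by Lemma \ref{top}. Hence the $g$ 1-sided vertices of the top simplex $\lambda(\sigma)$ are those of $\lambda(\omega)$.

If $m=4$, let $W_a$ consist of $\omega\setminus\{a\}$ and three curves $b_1,b_2,b_3$ in $S$. Then $\lambda$ is injective, and $\lambda(\omega\cup\{b_1\})$ is a top simplex. If $\lambda(b_1)$ were 1-sided, then $\Lk(\lambda(\omega))$ would be a copy of $\C(N_{1,2})$, which has only two vertices. So $\lambda(b_1)$ is 2-sided, and we conclude as before.
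\end{proof}

Call two 1-sided curves an \emph{elementary pair} if they are the two curves of a subsurface homeomorphic to $N_{1,2}$, one of whose holes is a hole of $N$. Let $\Gamma$ be the graph with vertex set $\OO$ whose edges are the elementary pairs if $g=1$, and the adjacent pairs if $g\geq2$.

\begin{lemma}\label{conn}
The graph $\Gamma$ is connected.
\end{lemma}

\begin{proof}
Regard the holes as marked points of a closed surface $\widehat N$. A generic isotopy of a 1-sided curve in $\widehat N$ crosses the marked points one at a time. Just before and just after a crossing, the curves lie in a M\"obius band with one marked point. So they are equal as vertices or form an elementary pair. If $g\geq2$ and the curves are in $\OO$, the complement of this band is nonorientable, so it contains a common neighbor in $\Gamma$. Thus elements of $\OO$ that are isotopic in $\widehat N$ lie in one component of $\Gamma$. This settles $g=1$. For $g\geq2$ it reduces the lemma to the connectivity of the corresponding graph for $\widehat N$.

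For that graph we use Putman's method \cite{P}. The group $Mod_{\widehat N}$ is transitive on its vertices. Let $a_1,\dots,a_g$ be the cores of the crosscaps. The group is generated by a crosscap slide preserving one of the $a_i$, the Dehn twists about the curves through two consecutive crosscaps, and, if $g\geq4$, the twist about a curve through four crosscaps \cite{Li,Ch,Sz2}.

Each of these twisting curves $c$ meets some $a_i$ once. A neighborhood of $c\cup a_i$ is then a copy of $N_{2,1}$, so $t_c(a_i)$ is adjacent to $a_i$. Therefore every generator preserves the component containing $a_1,\dots,a_g$, and this component is the whole graph.
\end{proof}

We now set up the induction step, for $(g,n)\neq(1,3)$. For $A\subset\OO$, write $\St(A)$ for the union of the stars of its elements. Let $A\subset\OO$ and $E\subset\St(A)$ be finite. For each $a\in A$, choose a finite set $\Z_a\subset\C(N_a)=\Lk(a)$ that contains $W_a$ and $E\cap\Lk(a)$, is good in $\C(N_a)$, and has trivial pointwise stabilizer in $Mod_{N_a}$. This is possible by Theorem \ref{sphere} if $g=1$, and by induction if $g\geq2$. Put
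\[
\Z(A,E)=\bigcup_{a\in A}\big(\{a\}\cup\Z_a\big).
\]
This finite set contains $E$. If $A\neq\emptyset$, it has trivial pointwise stabilizer in $Mod_N$.

Let $\lambda:\Z(A,E)\to\C(N)$ be admissible. By Lemma \ref{type}, $N_{\lambda(a)}\cong N_a$ for each $a\in A$. So there is a unique homeomorphism
\[
h_a:N_a\to N_{\lambda(a)}
\]
inducing $\lambda$ on $\Z_a$. We say that $h_a$ \emph{extends} if $h_a(\partial_a)=\partial_{\lambda(a)}$, and then we write $\bar h_a\in Mod_N$ for the extension. If all the $h_a$ extend and the extensions coincide, then $\lambda$ is induced by a homeomorphism. We will force this by enlarging $A$ and $E$.

For genus one we need the following facts about $M\cong N_{1,3}$. They are in \cite{Sch} and in \cite[Lemma 2.3 and the proof of Proposition 3.1]{Sz}. Write $x\perp y$ if $x$ and $y$ are distinct 1-sided curves in $M$ with $i(x,y)=1$.
\begin{enumerate}
\item[(M1)] Each 2-sided vertex of $\C(M)$ has exactly two neighbors $x,y$, and $x\perp y$. Conversely, if $x\perp y$, then $x$ and $y$ have exactly one common neighbor $b(x,y)$, which is 2-sided.
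\item[(M2)] For 1-sided $x$, the map $y\mapsto b(x,y)$ is a bijection from $\{y:y\perp x\}$ to the set of curves in the four-holed sphere $M_x$. For $y,z\perp x$, we have $y\perp z$ if and only if $b(x,y)$ and $b(x,z)$ are Farey neighbors.
\end{enumerate}
By (M2), any pair $x_1\perp x_2$ lies in a set $B=\{x_1,x_2,x_3,s,s'\}$ of five curves in which every pair other than $\{s,s'\}$ is related by $\perp$. We call $B$ a \emph{bipyramid}. It determines nine curves $b(x,y)$.

Let $g=1$ and $n\geq4$. A \emph{block} is a subsurface $M\cong N_{1,3}$ of $N$, bounded by two holes $p,q$ and a curve $d$, together with a bipyramid $B$ in $M$. Every elementary pair lies in the bipyramid of some block.

Given a block, let $\rho$ consist of $d$ and a pants decomposition of the other side of $d$. Thus $\Lk(\rho)=\C(M)$. For each elementary pair $x,y\in B$, the side $R$ of $b(x,y)$ not containing $x$ and $y$ is an $n$-holed sphere. The \emph{auxiliary curves} of the block are the curves of $\rho$, the nine curves $b(x,y)$, and the curves of the sets $E_R$ given by Lemma \ref{ER}. They all lie in $\St(B)$.

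\begin{lemma}\label{block}
Let $g=1$ and $n\geq4$. Suppose that $A$ contains the bipyramid $B$ of a block and that $E$ contains its auxiliary curves. Let $\lambda:\Z(A,E)\to\C(N)$ be edge-preserving, and let $x\in B$.
\begin{enumerate}
\item[(i)] The hole $h_x^{-1}(\partial_{\lambda(x)})$ is one of $\partial_x,p,q$.
\item[(ii)] If $h_x$ extends, then $h_y$ extends and $\bar h_y=\bar h_x$ for all $y\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
\emph{Claim 1: The images of the nine curves $b(\cdot,\cdot)$ do not all lie in one essential four-holed sphere.}

Suppose that they do. For $\{i,j,k\}=\{1,2,3\}$ put
\[
u_k=\lambda(b(x_i,x_j)),\qquad v_k=\lambda(b(x_k,s)),\qquad v_k'=\lambda(b(x_k,s')).
\]
Apply $h_{x_k}$ to (M2). We see that $u_i$ and $u_j$ are Farey neighbors, and that $v_k$ and $v_k'$ are their two common Farey neighbors. In particular $u_1,u_2,u_3$ form a Farey triangle. So for each $k$, exactly one of $v_k,v_k'$ differs from $u_k$.

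There are three indices. After renumbering, and exchanging $s$ with $s'$ if necessary, we therefore have $v_1\neq u_1$ and $v_2\neq u_2$. Choose slopes so that $u_1,u_2,u_3$ are $0,1,\infty$. Then $v_1=2$ and $v_2=-1$, which are not Farey neighbors. But they are the images under $h_s$ of the Farey neighbors $b(s,x_1)$ and $b(s,x_2)$. This proves Claim 1.

\smallskip
Since $\lambda(\rho)=h_x(\rho)$, cutting $N_{\lambda(x)}$ along $\lambda(\rho)$ gives pairs of pants and the four-holed sphere $\Sigma=h_x(M_x)$. Suppose that $\partial_{\lambda(x)}$ is not a hole of $\Sigma$. Then $N_{\lambda(\rho)}$ consists of $\Sigma$, a copy of $N_{1,2}$, and pairs of pants. The nine images are 2-sided vertices of $\Lk(\lambda(\rho))$, so they all lie in $\Sigma$, contrary to Claim 1.

Thus $\partial_{\lambda(x)}$ is a hole of $\Sigma$, which proves (i). It also follows that $\Lk(\lambda(\rho))=\C(M')$ for a subsurface $M'\cong N_{1,3}$.

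\smallskip
\emph{Claim 2: If $y,z\in B$ and $y\perp z$, then $\lambda(y)\neq\lambda(z)$.}

Suppose that $\lambda(y)=\lambda(z)$, and let $w\in B$ satisfy $w\perp y$ and $w\perp z$. The curves $\lambda(b(w,y))$ and $\lambda(b(w,z))$ are distinct, as they are images of distinct curves under $h_w$. Both are adjacent to $\lambda(w)$ and to $\lambda(y)$. By (M1) in $M'$, this forces $\lambda(w)=\lambda(y)$. Repeating the argument shows that $\lambda$ is constant on $B$. Then the nine images lie in $M'_{\lambda(y)}$, contrary to Claim 1. This proves Claim 2.

\smallskip
We now prove (ii). The three curves of a Farey triangle in $M_x$ pair $\partial_x$ with $p$, with $q$ and with $d$. The first two correspond to elementary pairs. The same holds at every element of $B$. So in each of $B\setminus\{s\}$ and $B\setminus\{s'\}$, every curve belongs to two elementary pairs. Hence elementary pairs connect $B$, and it suffices to treat an elementary pair $x,y$.

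Replacing $\lambda$ by $\bar h_x^{-1}\lambda$, we may assume that $\lambda$ fixes $\{x\}\cup\Z_x$ pointwise. Then $M'=M$. Choose $z\in B$ with $z\perp x$ and $z\perp y$. The vertex $\lambda(y)$ is a neighbor of $b(x,y)$ in $\C(M)$, and it differs from $x$ by Claim 2. So $\lambda(y)=y$. Likewise $\lambda(z)=z$, and then $\lambda$ fixes $b(y,z)$ by (M1).

The homeomorphism $h_y$ of $N_y$ fixes $c=b(x,y)$. This curve cuts $N_y$ into a pair of pants and the $n$-holed sphere $R$, so $h_y$ preserves $R$. It also fixes $E_R\subset\Z_x\cap\Z_y$ pointwise. By Lemma \ref{ER} it is trivial on $R$, and so it is a power of the half twist about $c$. Since it fixes $b(y,z)$, which crosses $c$, it is the identity.
\end{proof}

\begin{lemma}\label{stars}
Every finite subset $E_0$ of $\St(\OO)$ lies in a finite good set with trivial pointwise stabilizer.
\end{lemma}

\begin{proof}
Choose a finite set $A_0\subset\OO$ with $E_0\subset\St(A_0)$.

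\emph{Case 1: $g=1$.} Here $n\geq4$. Fix $a\in\OO$. Choose two blocks whose bipyramids contain $a$ and whose pairs of holes $\{p,q\}$ are disjoint. Join $a$ to each element of $A_0$ by a path in $\Gamma$, and choose a block for each edge of these paths. Let $A$ be the union of the bipyramids of all the chosen blocks. Let $E$ consist of $E_0$ and their auxiliary curves.

For any admissible map on $\Z(A,E)$, Lemma \ref{block}(i) applied to the first two blocks shows that $h_a$ extends. Lemma \ref{block}(ii) then shows that every $h_x$, $x\in A$, extends to $\bar h_a$. So $\Z(A,E)$ is good.

\emph{Case 2: $g\geq2$.} Fix 1-sided curves $a\neq a'$ in a top simplex, and put $R_0=N_{\{a,a'\}}$.

If $(g,n)\neq(2,2)$, then $R_0$ is either a sphere with $m\geq5$ holes or $N_{g-2,n+2}$ with $g\geq3$. By Theorem \ref{sphere} or by induction, there is a finite set $E_1\subset\C(R_0)$ with trivial pointwise stabilizer in $Mod_{R_0}$.

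If $(g,n)=(2,2)$, let $b$ bound a one-holed Klein bottle containing $a$ and $a'$. Put $E_1=\{b\}$, and add to $A_0$ five 1-sided curves in this Klein bottle.

By Lemma \ref{conn} there is a finite set $A\supset A_0\cup\{a,a'\}$ that spans a connected subgraph of $\Gamma$. For each edge $\{x,y\}$ of this subgraph, let $R=N_{\{x,y\}}$. Choose a finite set $E_R\subset\C(R)$ with the property in Lemma \ref{ER}. It exists by that lemma if $R$ is orientable, and by induction otherwise. Let $E$ be the union of $A$, $E_0$, $E_1$ and these sets $E_R$. Let $\lambda:\Z(A,E)\to\C(N)$ be admissible.

\smallskip
\emph{Claim 1: $h_a$ extends.}

The maps $h_a$ and $h_{a'}$ restrict to homeomorphisms $k,k':R_0\to N_{\{\lambda(a),\lambda(a')\}}$ with
\[
k(\partial_{a'})=\partial_{\lambda(a')},\qquad k'(\partial_a)=\partial_{\lambda(a)}.
\]
If $(g,n)\neq(2,2)$, then $k$ and $k'$ are isotopic, because they agree on $E_1$. So $k(\partial_a)=\partial_{\lambda(a)}$.

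Let $(g,n)=(2,2)$. If $\lambda(b)=k(b)$ separated $\partial_{\lambda(a)}$ from $\partial_{\lambda(a')}$, it would cut $N$ into two copies of $N_{1,2}$ and have only four neighbors. This is impossible, since $b$ has five neighbors in $A$ and $\lambda$ is locally injective. Hence $k$ takes $\{\partial_a,\partial_{a'}\}$ to $\{\partial_{\lambda(a)},\partial_{\lambda(a')}\}$. Again $k(\partial_a)=\partial_{\lambda(a)}$.

\smallskip
\emph{Claim 2: If $x,y\in A$ are adjacent and $h_x$ extends, then $h_y$ extends and $\bar h_y=\bar h_x$.}

We may assume that $\bar h_x=1$. Then $\lambda$ fixes $x$, $y$ and each curve of $E_R$, where $R=N_{\{x,y\}}$. So $h_y$ is a homeomorphism of $N_y$ fixing $x$. Its restriction to $R$ preserves $\partial_x$ and fixes $E_R$ pointwise. This restriction is therefore trivial, and so is $h_y$.

\smallskip
Since $A$ is connected in $\Gamma$, the two claims show that $\Z(A,E)$ is good.
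\end{proof}

\begin{proof}[Proof of Theorem \ref{good}]
If $g=1$, every vertex lies in $\St(\OO)$, and Lemma \ref{stars} applies.

Let $g\geq2$. A nonseparating curve with nonorientable complement lies in $\St(\OO)$. Indeed, if it is 2-sided then $g\geq3$, and up to homeomorphism it passes through two crosscaps and misses a third. A curve whose complement contains two disjoint 1-sided curves also lies in $\St(\OO)$. So a vertex $v\notin\St(\OO)$ is of one of the following two types. In each case we choose a finite set $B_v$ that fills every component of $N_v$.

\emph{Type 1: $N_v$ is connected and orientable.} If $N_v$ has positive genus, fill it with nonseparating curves. Each of these has nonorientable complement in $N$, since that complement contains a loop crossing $v$ once. If $N_v$ has genus zero, then $g=2$ and $n\geq2$. In that case fill $N_v$ with curves that each surround two holes of $N$. Either way, $B_v\subset\St(\OO)$.

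\emph{Type 2: $v$ separates $N$ into an orientable surface of positive genus and a copy of $N_{1,k}$ with $k\geq2$.} Fill the first side with nonseparating curves and the second with 1-sided curves. All these curves are nonseparating in $N$, so each is in $\St(\OO)$ or of type 1.

In both cases $v$ is the only vertex adjacent to all of $B_v$. Given a finite set, add $B_v$ for each of its vertices of type 2. Then add $B_v$ for each vertex of type 1 in the resulting set. Apply Lemma \ref{stars} to the part lying in $\St(\OO)$. By Lemma \ref{enlarge}(ii), we can adjoin the vertices of type 1 and then those of type 2, and the set remains good.
\end{proof}

\section{Maps to other surfaces when $g+n\geq5$}

\begin{lemma}\label{target}
If $g+n\geq5$, there is a finite set $\Y\subset\C(N)$ with the following property. If $F$ is a compact connected surface with $\dim\C(F)\leq\dim\C(N)$, and $\lambda:\Y\to\C(F)$ is edge-preserving, then $F$ is homeomorphic to $N$.
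\end{lemma}

\begin{proof}
We build $\Y$ during the proof; none of the choices depends on $F$ or $\lambda$. Start with $\omega\cup\X$, and let $\sigma=\omega\cup T$, as in the proof of Lemma \ref{type}. Since $\sigma$ is a top simplex, $\dim\C(F)=\dim\C(N)\geq2$. So $F$ has negative Euler characteristic, and $\lambda$ sends top simplices to top simplices. We will use the following observation.
\begin{enumerate}
\item[($*$)] Let $\eta$ be a top simplex of $\C(F)$ with two vertices deleted, and suppose that $\Lk(\eta)$ is not bipartite. Then both deleted vertices are 2-sided, and $F_\eta$ consists of pairs of pants and one five-holed sphere or two-holed torus.
\end{enumerate}
Indeed, by Lemma \ref{top} the deleted vertices are 2-sided and $F_\eta$ is orientable. The only other possibility is that $F_\eta$ has two components of complexity one, and then the link is bipartite.

As in Lemma \ref{type}, ($*$) shows that the curves of $\lambda(T)$ are 2-sided. We will enlarge $\Y$ so that $\lambda(a)$ is 1-sided for each $a\in\omega$. Then $\lambda(\sigma)$ is a top simplex with $2g+n-3$ vertices, exactly $g$ of them 1-sided. By Lemma \ref{top} this gives $F\cong N$.

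Fix $a\in\omega$. Choose an essential five-holed sphere $S_a\subset N_\omega$ that has $\partial_a$ as a hole. Choose a simplex $\tau\supset\omega\setminus\{a\}$ in $\Lk(a)$ such that $N_{\tau\cup\{a\}}$ consists of $S_a$ and pairs of pants. The component of $N_\tau$ containing $a$ is a copy of $N_{1,4}$. Inside it choose an essential subsurface $M\cong N_{1,3}$ containing $a$. For every 1-sided curve $x$ in $M$ we have $\Lk(\tau\cup\{x\})=\C(S_x)$, where $S_x\supset M_x$ is a five-holed sphere.

Choose curves $x_1=a,x_2,x_3$ in $M$ that are pairwise related by $\perp$. Let $D$ consist of these and the curves $t_{b(x_i,x_j)}^{\pm10}(x_k)$, where $\{i,j,k\}=\{1,2,3\}$. For $x\in D$, Theorem \ref{sphere} gives a finite edge-rigid set $\Y_x\subset\C(S_x)$ containing a 5-cycle and all $b(x,y)$ with $y\in D$, $y\perp x$. Add $\tau$, $D$ and the sets $\Y_x$ to $\Y$.

By ($*$), $\Lk(\lambda(\tau\cup\{x\}))=\C(\Sigma_x)$, where $\Sigma_x$ is a five-holed sphere or a two-holed torus. In the first case put $\Sigma_x'=\Sigma_x$. In the second, let $\Sigma_x'$ be the quotient by the hyperelliptic involution, with the four branch points regarded as holes. This is a five-holed sphere, and lifting curves gives an isomorphism $\C(\Sigma_x')\cong\C(\Sigma_x)$ \cite{L}. In either case $\lambda$ is induced on $\Y_x$ by a homeomorphism $S_x\to\Sigma_x'$.

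Suppose that $\lambda(a)$ is 2-sided. By ($*$), $\lambda(\tau)$ then contains all the 1-sided vertices of a top simplex, so $F_{\lambda(\tau)}$ is orientable. Orient it. This orients each $\Sigma_x$, hence each $\Sigma_x'$, and hence each $S_x$. Let $t_b$ and $t_{\lambda(b)}$ denote right twists for these orientations. For $b,c\in\Y_x$ we have:
\begin{enumerate}
\item[(a)] If $i(b,c)=2$, then $1\leq i(\lambda(b),\lambda(c))\leq4$.
\item[(b)] If $\epsilon=\pm1$ and $t_b^{10\epsilon}(c)\in\Y_x$, then $\lambda(t_b^{10\epsilon}(c))=t_{\lambda(b)}^{\epsilon j}(\lambda(c))$ for some $j\in\{5,10,20\}$.
\end{enumerate}
Both are clear if $\Sigma_x$ is a sphere. If it is a torus, two intersection points lift to four, which gives (a). The preimage of a curve is either two parallel curves or one curve covering it twice. So the square of a twist lifts to the fourth or the first power of a twist, which gives (b).

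\smallskip
\emph{Claim: If $\{x,y,z\}=\{x_1,x_2,x_3\}$, the orientations of $S_x$ and $S_y$ agree near $b=b(x,y)$.}

Suppose not. Let $t$ be the twist about $b$ that is right-handed in $S_x$ and left-handed in $S_y$. Put
\[
z'=t^{10}(z),\qquad v=\lambda(b(x,z)),\qquad w=\lambda(b(y,z)).
\]
Since $t$ fixes $x$ and $y$, we have $b(x,z')=t^{10}(b(x,z))$ and $b(y,z')=t^{10}(b(y,z))$. By (b), their images are $t_{\lambda(b)}^{j}(v)$ and $t_{\lambda(b)}^{-j'}(w)$ with $j,j'\geq5$. Applying (a) and (M2) in $S_{z'}$, $S_z$, $S_x$ and $S_y$, in this order, gives
\[
i(t_{\lambda(b)}^{j+j'}(v),w)\leq4,\qquad i(v,w)\leq4,\qquad i(\lambda(b),v)\geq1,\qquad i(\lambda(b),w)\geq1.
\]
On the other hand, the twist inequality \cite[Proposition 3.4]{FM} in $F_{\lambda(\tau)}$ gives
\[
i(t_{\lambda(b)}^{j+j'}(v),w)\geq(j+j')\,i(\lambda(b),v)\,i(\lambda(b),w)-i(v,w)\geq6.
\]
This contradiction proves the claim.

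\smallskip
Let $o_k$ be the orientation of $M\setminus x_k$ that comes from $S_{x_k}$. For $i\neq j$, the set $M\setminus(x_i\cup x_j)$ has two components. One contains two holes and the curve $b(x_i,x_j)$, and the other contains one hole. Crossing $x_j$ reverses $o_j$ and preserves $o_i$, so $o_i$ and $o_j$ agree on exactly one component. By the claim, they disagree at exactly one hole.

Summing over the three pairs $\{i,j\}$ gives three disagreements. But at each hole, the number of disagreeing pairs among three orientations is $0$ or $2$, so the total is even. This contradiction shows that $\lambda(a)$ is 1-sided.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The complex $\C(N)$ has countably many vertices. So Theorem \ref{good} gives an exhaustion by finite edge-rigid sets $\Z_i$ with trivial pointwise stabilizer and with $\Y\subset\Z_1$. If $\lambda:\Z_i\to\C(F)$ is edge-preserving, then $F\cong N$ by Lemma \ref{target}. Hence $\lambda$ is induced by a homeomorphism, which is unique up to isotopy.
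\end{proof}

\section{Superrigid sets, and folding $\C(N)$ when $g+n=4$}

\begin{lemma}\label{super}
If $g+n\geq4$, there is a finite set $E\subset\C(N)$ such that every rigid set containing $E$ is superrigid.
\end{lemma}

\begin{proof}
Every vertex crosses some 2-sided vertex, and twisting about the latter shows that its orbit is infinite. For finite sets $E',E''$, the elements $f\in Mod_N$ with $f(E')\cap E''\neq\emptyset$ therefore form a finite union of cosets of subgroups of infinite index. Such a union is never the whole group \cite{N}. So a finite set with trivial pointwise stabilizer has three pairwise disjoint translates. Let $E$ be their union.

Let $\Z\supset E$ be rigid, and let $\lambda:\Z\to\C(N)$ be superinjective. Suppose that $\lambda(x)=\lambda(y)$ with $x\neq y$. Then $x$ and $y$ have the same neighbors in $\Z\setminus\{x,y\}$, so exchanging them is an automorphism of $\Z$. By rigidity it is induced by a homeomorphism. This homeomorphism fixes one of the three translates pointwise, so it is trivial, a contradiction. Hence $\lambda$ is injective, and it is induced by a homeomorphism.
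\end{proof}

The last theorem uses the reflection that fixes the finite set of \cite{IK}. When $g+n=4$, its fixed set in Teichm\"uller space has codimension one, and we fold along that set.

\begin{theorem}\label{fold}
If $g+n=4$, there is a noninjective edge-preserving map $\C(N)\to\C(N)$.
\end{theorem}

\begin{proof}
Obtain $N$ from the four-holed sphere $S$ by identifying antipodal points on $g$ of the holes. These holes become 1-sided curves $a_1,\dots,a_g$. The reflection $r$ descends to $N$. The quotient $N/r$ is a hemisphere of $S$ in which $g$ boundary arcs have each been folded in half, so it is a disk. Its boundary consists of the image of $\partial N$ and the images of the arcs $e_i$, which $r$ fixes pointwise. Over the interior, $N\to N/r$ is a double cover with $g\leq4$ branch points.

\smallskip
\emph{Claim: No vertex $v$ is adjacent to $r(v)$.}

Suppose that $v$ is adjacent to $r(v)$, and realize $v$ by a geodesic in an $r$-invariant hyperbolic metric. Then $v\cap r(v)=\emptyset$. So $v$ projects injectively to a simple closed curve in the interior of $N/r$ that misses the branch points. This curve has two lifts, so it encloses $0$, $2$ or $4$ branch points.

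If it encloses none, then $v$ bounds a disk. If it encloses two, the preimage of its inside is an annulus bounded by $v$ and $r(v)$. If it encloses four, then $n=0$. The preimage of its outside is then two annuli joined along the fixed circle, which is again an annulus bounded by $v$ and $r(v)$. Each case contradicts the assumption that $v$ and $r(v)$ are distinct vertices. This proves the claim.

\smallskip
Let $\mathcal T$ be the Teichm\"uller space of complete finite-area hyperbolic metrics on the interior of $N$. Every pants decomposition gives global Fenchel--Nielsen coordinates on $\mathcal T$: a length for each curve, and a twist for each 2-sided curve (see \cite{PP}). For $\{a_1,\dots,a_g,b_{1,3}\}$ there is just one twist coordinate $\theta$. The reflection preserves these curves and both pairs of pants, and it reverses the orientation of $S$. So it preserves the lengths and, with $\theta$ measured relative to the arcs $e_i$, sends $\theta$ to $-\theta$.

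By the collar lemma there is $\varepsilon>0$ such that two simple closed geodesics shorter than $\varepsilon$ are always equal or disjoint. For a vertex $v$, let $U_v\subset\mathcal T$ be the set where $v$ is shorter than $\varepsilon$. Coordinates for a pants decomposition containing $v$ show that $U_v$ is nonempty and connected. In the same way, $U_v\cap U_w\neq\emptyset$ when $v$ and $w$ are adjacent.

Suppose that $\theta$ vanishes at a point of $U_v$. That point is fixed by $r$, so it also lies in $U_{r(v)}$. Then $v$ and $r(v)$ are equal or adjacent, and the claim gives $r(v)=v$. Consequently, if $r(v)\neq v$, then $\theta$ has constant nonzero sign on $U_v$. Call $v$ positive or negative accordingly. No positive vertex is adjacent to a negative one, and $r$ exchanges the two kinds.

Define $\Phi(v)=r(v)$ if $v$ is negative, and $\Phi(v)=v$ otherwise. On each edge, $\Phi$ agrees with the identity or with $r$. So $\Phi$ is edge-preserving. It is not injective, since it identifies the two curves $Q^+$ and $Q^-=r(Q^+)$ of $S$.
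\end{proof}

\begin{proof}[Proof of Theorem \ref{class}]
The cases $g+n\leq3$ were treated in Section \ref{small}. Let $g+n\geq4$. Theorem \ref{good} gives an exhaustion by finite rigid sets with trivial pointwise stabilizer, and these are edge-rigid when $g+n\geq5$. By Lemma \ref{super}, all but finitely many of them are superrigid. When $g+n=4$, Theorem \ref{fold} gives a noninjective edge-preserving map, so there is no exhaustion by edge-rigid sets.
\end{proof}

\end{document}
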